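\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{clproof}{\begin{list}{}{\setlength{\leftmargin}{3mm}}\item{\it Proof.} }{\hfill$\lozenge$\end{list}}

\DeclareMathOperator{\mim}{mim}
\DeclareMathOperator{\lmim}{lmim}
\DeclareMathOperator{\pos}{pos}
\newcommand{\net}{\mathcal{N}}

\title{Recognizing graphs of linear mim-width~1\\ and of mim-width~1 is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that it is NP-hard to distinguish graphs of linear mim-width~$1$ from graphs of mim-width at least~$2$.
Recognition is therefore NP-complete both for linear mim-width~$1$ and for mim-width~$1$.
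These cases were left open by the hardness results for width~$1211$ [Bergougnoux, Bonnet, and Duron, ICALP '25] and width~$2$ [Dupr\'e la Tour, Lafond, and Ndiaye, 2025].

The reduction extends to every fixed width~$k\ge1$ and outputs graphs with linearly many vertices.
Under the Exponential Time Hypothesis, none of these recognition problems can thus be solved in time~$2^{o(n)}$, which is tight.
Lastly, we show that the hardness at width~$1$ persists on graphs of bounded twin-width given with a contraction sequence.
\end{abstract}

\section{Introduction}

A branch decomposition of a graph~$G$ places the vertices of~$G$ at the leaves of a subcubic tree, so that each edge of the tree defines a cut of~$G$.
The \emph{mim-width} of~$G$, due to Vatshelle~\cite{Vatshelle12}, is the least~$k$ for which this can be done with no induced matching of size~$k+1$ among the crossing edges of any one cut.
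The \emph{linear mim-width} is obtained by using instead a vertex ordering and the cuts between its prefixes and suffixes.
A cut has width at most~$1$ exactly when the neighborhoods across it are nested, that is, when its crossing edges form a chain graph.

Width~$1$ already captures several classical graph classes.
Interval graphs, permutation graphs, and convex graphs have linear mim-width at most~$1$~\cite{BV13}, and leaf powers have mim-width at most~$1$~\cite{JKST19}.
For every fixed~$k$, problems such as \textsc{Dominating Set}, \textsc{Feedback Vertex Set}, and \textsc{$3$-Coloring} can be solved in polynomial time from a decomposition of mim-width~$k$~\cite{BTV13,BDJ23}.
The decomposition is usually read off some other representation of the graph.
For example, Bonnet and Chang~\cite{BC26} turn any contraction sequence of width~$2$ into a decomposition of mim-width at most~$8$, by covering cuts with few chain graphs.

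Computing the width from the graph alone is harder.
S{\ae}ther and Vatshelle~\cite{SV16} showed that computing mim-width is W[1]-hard, and Bonnet~\cite{B26} ruled out constant-factor approximation in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
Bergougnoux, Bonnet, and Duron~\cite{BBD25} obtained the first NP-hardness result for a constant width, namely~$1211$.
Dupr\'e la Tour, Lafond, and Ndiaye~\cite{DLN25} brought this value down to~$2$, for both mim-width and linear mim-width.
They reached width~$1$ for the smaller parameter sim-width and for some of its relatives, but not for mim-width.
On the positive side, the linear mim-width of a tree is computable in polynomial time~\cite{HTV19}.
The most basic case has remained open.
Can one decide in polynomial time whether a graph has an ordering, or a branch decomposition, all of whose cuts are chain graphs?

\paragraph{Our contributions.}
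Assuming $\mathrm{P}\ne\mathrm{NP}$, we answer both questions in the negative with a single reduction.
It also applies to every larger width.

\begin{theorem}\label{thm:main}
Fix~$k\ge1$.
Given a $3$-CNF formula~$\varphi$ with $n$~variables and $m$~clauses, one can build in polynomial time a graph~$G$ on $O(k^2(n+m))$ vertices such that
\begin{itemize}
\item if $\varphi$ is satisfiable, then $G$ has linear mim-width at most~$k$, and
\item if $\varphi$ is unsatisfiable, then $G$ has mim-width at least~$k+1$.
\end{itemize}
\end{theorem}

The heart of the proof is the case~$k=1$.
We start from an interval graph and change a few adjacencies where intervals meet at an endpoint.
In an ordering of width~$1$, a long interval can be placed at either of its two ends, and this choice carries one bit.
Different long intervals do not interfere with each other.
A gadget on two vertices then expresses clauses of size~$2$.
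The main step is a gadget on four vertices for clauses of size~$3$.
Each of its three literals, when false, imposes a precedence constraint inside the gadget.
Any two of the constraints can be met with width~$1$, but the three together form a cycle.

\begin{corollary}\label{cor:np}
For every fixed~$k\ge1$, deciding whether a graph has mim-width at most~$k$ is NP-complete, and so is deciding whether it has linear mim-width at most~$k$.
On $n$-vertex graphs, both problems can be solved in time~$2^{O(n)}$, and neither can be solved in time~$2^{o(n)}$ unless the Exponential Time Hypothesis (ETH) fails.
\end{corollary}

Table~\ref{tab:summary} places this next to the earlier results.

\begin{table}[!htb]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcccc}
\toprule
Parameter & $k=1$ & $k=2$ & $k=1211$ & every fixed $k\ge1$\\
\midrule
Mim-width & \textbf{NP-c} & NP-c~\cite{DLN25} & NP-c~\cite{BBD25} & \textbf{NP-c}\\
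Linear mim-width & \textbf{NP-c} & NP-c~\cite{DLN25} & NP-c~\cite{BBD25} & \textbf{NP-c}\\
\bottomrule
\end{tabular}
\caption{Deciding whether the parameter is at most~$k$. The entries in bold are proved here.}
\label{tab:summary}
\end{table}

In view of~\cite{BC26}, one may hope that a contraction sequence of bounded width helps in finding an optimal decomposition.
In general it does not.

\begin{theorem}\label{thm:tww}
There is a constant~$d$ such that it is NP-hard to distinguish graphs of linear mim-width~$1$ from graphs of mim-width at least~$2$, even when the graph is given with a $d$-sequence.
\end{theorem}

We do not optimize~$d$, and we leave open whether the statement holds for~$d=2$.

\paragraph{Organization.}
Definitions and two tools are collected in Section~\ref{sec:prelim}.
Section~\ref{sec:one} contains the reduction for width~$1$.
We extend it to all widths in Section~\ref{sec:k}, and to bounded twin-width in Section~\ref{sec:tww}.

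\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\ldots,n\}$.
Graphs are finite and have no parallel edges.
Our auxiliary graphs have loops, which all width parameters ignore.
The loops only serve in the following definition.
For~$K\ge1$, the \emph{blow-up}~$G^{(K)}$ is the loopless graph with $K$~copies of each vertex of~$G$, where a copy of~$u$ is adjacent to a different copy of~$v$ exactly when $uv\in E(G)$.
Thus the copies of~$v$ form a clique if $v$ has a loop, and an independent set otherwise.

\subsection{Induced matchings and mim-width}

Let $(A,B)$ be a bipartition of~$V(G)$.
An \emph{induced matching across} $(A,B)$ is a set of edges $u_1v_1,\ldots,u_jv_j$ with $u_i\in A$ and $v_i\in B$ such that $u_iv_{i'}\notin E(G)$ whenever $i\ne i'$.
The \emph{width} of the cut $(A,B)$ is the largest size of such a matching.

A \emph{branch decomposition} of~$G$ is a tree of maximum degree at most~$3$ whose leaves are the vertices of~$G$.
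Deleting an edge of the tree splits $V(G)$ into two \emph{sides}, which form the cut of this edge.
A \emph{layout} of~$G$ is a linear order on~$V(G)$, and its cuts separate a prefix from the remaining vertices.
The width of a branch decomposition or of a layout is the largest width of its cuts.
We denote by $\mim(G)$ and $\lmim(G)$ the least width of a branch decomposition and of a layout of~$G$, respectively.
Arranging a layout along a caterpillar shows that $\mim(G)\le\lmim(G)$.

A \emph{switch} is a tuple $(u,u';v,v')$ of distinct vertices such that $uv$ and $u'v'$ are edges, while $uv'$ and $u'v$ are not.
A cut has width at most~$1$ if and only if it separates $\{u,u'\}$ from $\{v,v'\}$ for no switch $(u,u';v,v')$.

\subsection{Threshold layouts}

A \emph{threshold layout} of~$G$ is a layout~$\preceq$ with two maps $\alpha,\beta\colon V(G)\to\mathbb{R}\cup\{-\infty,+\infty\}$ such that, for all $u\preceq v$, including $u=v$,
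\begin{equation}\label{eq:threshold}
uv\in E(G)\quad\Longleftrightarrow\quad\alpha(u)\ge\beta(v).
\end{equation}

\begin{lemma}\label{lem:threshold}
If $G$ has a threshold layout, then $\lmim(G^{(K)})\le1$ for every~$K\ge1$.
\end{lemma}

\begin{proof}
Replace each vertex in the layout by its $K$~copies, and let them inherit its values.
Then \eqref{eq:threshold} holds for all $u\prec v$ in~$G^{(K)}$.
Across any cut of this layout, the neighborhoods of the vertices in the prefix increase with~$\alpha$, so they are nested.
\end{proof}

\subsection{Contraction sequences}

This subsection is only needed in Section~\ref{sec:tww}.
A \emph{$d$-sequence} of~$G$ is a sequence of partitions of~$V(G)$, going from the singletons to $\{V(G)\}$ by merging two parts at a time, in which every part is inhomogeneous to at most~$d$ other parts.
Here two parts are \emph{inhomogeneous} if they are joined by both an edge and a nonedge.
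The \emph{twin-width} of~$G$ is the least~$d$ for which a $d$-sequence exists.

A \emph{$\theta$-division} of a matrix splits its rows into $\theta$~nonempty intervals, and likewise its columns.
It defines $\theta^2$ submatrices called \emph{zones}.
The following is a special case of the mixed minor theorem of Bonnet, Kim, Thomass\'e, and Watrigant.

\begin{theorem}[{\cite[Section~5]{BKTW22}}]\label{thm:mixed}
For every~$\theta$ there is a~$d$ with the following property.
Suppose that $V(G)$ is ordered so that every $\theta$-division of the adjacency matrix of~$G$ has a constant zone.
Then $G$ has a $d$-sequence, and one can be computed from the order in polynomial time.
\end{theorem}

\section{Graphs of mim-width~1 are hard to recognize}\label{sec:one}

We first restate satisfiability as a problem of assigning each wire of a network to one of its two ends.
This way of encoding a formula by orienting edges is borrowed from the constraint logic of Hearn and Demaine~\cite{HD05}.
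We then turn the network into a graph, and translate between such assignments and decompositions of width~$1$.

\subsection{Networks}

A \emph{network}~$\net$ consists of \emph{stations} $1,\ldots,N$ and a set of \emph{wires}.
Each wire~$w$ joins two stations $\ell(w)<r(w)$, called its \emph{ends}.
It is an \emph{out-wire} of~$\ell(w)$ and an \emph{in-wire} of~$r(w)$.
There are three kinds of stations.
\begin{itemize}
\item A \emph{left selector} has only out-wires, which are partitioned into two \emph{groups}.
\item A \emph{right selector} has only in-wires, which are partitioned into two groups.
\item A \emph{clause station} has three in-wires, labeled $x,y,a$, and three out-wires, labeled $z,b,b'$.
\end{itemize}

A \emph{placement} chooses for each wire one end that \emph{holds} it.
The other end \emph{releases} it.
A placement is \emph{valid} if every selector releases wires from at most one of its groups, and every clause station holds at least one wire.
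A valid placement is \emph{tight} if every clause station holds exactly one wire, and this wire is $x$, $y$, or~$z$.

Let $\varphi$ be a formula with variables $\xi_1,\ldots,\xi_n$ and $m$~clauses of three literals each.
The stations of the network~$\net_\varphi$ are, in order, left selectors $L_1,\ldots,L_n$, one clause station for each clause, and right selectors $R_1,\ldots,R_n$.
The groups of~$L_i$ and of~$R_i$ are indexed by the literals $\xi_i$ and~$\neg\xi_i$.
For a literal~$\lambda$ of~$\xi_i$, we write $L(\lambda)$ and $R(\lambda)$ for the corresponding groups.
The wires are as follows.
\begin{enumerate}[(1)]
\item For each literal~$\lambda$, a \emph{variable wire}~$w_\lambda$ goes from $L(\lambda)$ to $R(\neg\lambda)$.
\item For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, the wires $x$ and~$a$ of its station come from~$L(\lambda_1)$, the wire~$y$ comes from~$L(\lambda_2)$, and the wires $z,b,b'$ go to~$R(\lambda_3)$.
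\end{enumerate}

\begin{lemma}\label{lem:sat}
If $\varphi$ is satisfiable, then $\net_\varphi$ has a tight placement.
If $\net_\varphi$ has a valid placement, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a satisfying assignment.
Let $w_\lambda$ be held by its right end if $\lambda$ is true, and by its left end otherwise.
Let each clause station hold one of $x,y,z$ that belongs to the group of a true literal, and release its five other wires.
Selectors then release only wires from groups of true literals, so the placement is tight.

Now take a valid placement and a variable~$\xi_i$.
Neither $L_i$ nor~$R_i$ releases both variable wires of~$\xi_i$, so each releases exactly one.
Let $w_\lambda$ be the one released by~$L_i$, and set $\lambda$ to true.
Then $R_i$ releases~$w_{\neg\lambda}$, which lies in~$R(\lambda)$.
Hence all wires released by $L_i$ or~$R_i$ lie in $L(\lambda)$ or~$R(\lambda)$.
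Every clause station holds a wire, which is released by a selector.
The corresponding literal of the clause is therefore true.
\end{proof}

\subsection{The graph of a network}

Each station has a few \emph{local vertices}.
Its \emph{station graph} is a graph on its local vertices and its wires.
In every station graph, the in-wires form a clique, the out-wires form a clique, and each wire has a loop.

A selector with groups $P_1,P_2$ has two local vertices $c_1,c_2$.
They have no loops, and the neighborhood of~$c_i$ in the station graph is exactly~$P_i$.
A clause station has four local vertices $p,q,s,t$, and its station graph is given in Table~\ref{tab:clause}.

\begin{table}[!htb]
\centering
\small
\begin{tabular}{c|ccc|cccc|ccc}
 & $x$ & $y$ & $a$ & $p$ & $q$ & $s$ & $t$ & $z$ & $b'$ & $b$\\
\hline
$x$  & 1&1&1 & 1&1&1&1 & 1&1&0\\
$y$  & 1&1&1 & 1&1&0&0 & 1&0&0\\
$a$  & 1&1&1 & 1&0&0&0 & 0&0&0\\
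\hline
$p$  & 1&1&1 & 1&0&1&0 & 1&0&0\\
$q$  & 1&1&0 & 0&1&1&0 & 1&1&0\\
$s$  & 1&0&0 & 1&1&1&0 & 1&1&1\\
$t$  & 1&0&0 & 0&0&0&0 & 1&0&0\\
\hline
$z$  & 1&1&0 & 1&1&1&1 & 1&1&1\\
$b'$ & 1&0&0 & 0&1&1&0 & 1&1&1\\
$b$  & 0&0&0 & 0&0&1&0 & 1&1&1
\end{tabular}
\caption{The adjacency matrix of a clause station. All vertices except~$t$ have a loop.}
\label{tab:clause}
\end{table}

The vertices of the graph~$G_\net$ are the wires, the local vertices of all stations, and $N+1$ \emph{links} $h_0,\ldots,h_N$.
Each vertex~$v$ has a \emph{span} $[\ell(v),r(v)]$.
The span of a wire is given by its ends, that of a local vertex of station~$g$ is $[g,g]$, and that of~$h_g$ is $[g-\frac13,g+\frac43]$.
For vertices $u$ and~$v$, possibly equal, we apply the following rules.
\begin{enumerate}[(G1)]
\item If their spans are disjoint, then $uv$ is not an edge.
\item If $r(u)>\ell(v)$ and $r(v)>\ell(u)$, then $uv$ is an edge.
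\item Otherwise $r(u)=\ell(v)$ or $r(v)=\ell(u)$. The common value is a station, and neither vertex is a link. Then $uv$ is an edge if and only if it is an edge of the graph of this station.
\end{enumerate}
Two in-wires of a station, or two out-wires, are adjacent by~(G2).
All other pairs in a station graph fall under~(G3).
Thus every station graph is an induced subgraph of~$G_\net$.

\subsection{From placements to layouts}

Fix a tight placement.
The \emph{block} of a station consists of its local vertices and the wires it holds.
A \emph{schedule} of a station is a threshold layout of its station graph such that
\begin{enumerate}[(S1)]
\item the released in-wires come first, then the block, and then the released out-wires;
\item $\beta=-\infty$ on the in-wires, $\alpha=+\infty$ on the out-wires, and all other values are integers in $[-7,7]$.
\end{enumerate}

\begin{lemma}\label{lem:schedule}
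Every station has a schedule.
\end{lemma}

\begin{proof}
Consider a left selector.
By symmetry, we may assume that it holds all of~$P_2$.
Use the order $c_1,P_2,c_2,P_1$, with the released wires of~$P_1$ at the end.
Set $\alpha(c_1)=1$ and $\alpha(c_2)=0$.
Set $\beta=1$ on~$P_1$, and $\beta=2$ on $P_2\cup\{c_1,c_2\}$.
Each wire is adjacent to all later vertices.
The later neighbors of~$c_1$ are the wires of~$P_1$, and $c_2$ has no later neighbor.
Hence \eqref{eq:threshold} holds.
For a right selector, reverse this order and replace $(\alpha,\beta)$ by $(-\beta,-\alpha)$.

A clause station holds $x$, $y$, or~$z$.
Table~\ref{tab:schedules} gives a schedule in each case.
To check it, take each vertex~$u$ in turn, and list the vertices $v\succeq u$ with $\beta(v)\le\alpha(u)$.
They are exactly the vertices $v\succeq u$ with a~$1$ in row~$u$ of Table~\ref{tab:clause}.
\end{proof}

\begin{table}[!htb]
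\centering
\small
\[
\begin{array}{l|cc|ccccc|ccc}
\text{holds }x & y & a & s & p & q & t & x & z & b' & b\\
\hline
\beta & -\infty & -\infty & 4 & 1 & 3 & 7 & -\infty & 2 & 5 & 6\\
\alpha & 3 & 1 & 6 & 2 & 5 & 2 & 5 & +\infty & +\infty & +\infty
\end{array}
\]
\[
\begin{array}{l|cc|ccccc|ccc}
\text{holds }y & x & a & p & q & y & t & s & z & b' & b\\
\hline
\beta & -\infty & -\infty & 1 & 4 & -\infty & 6 & 3 & 2 & 5 & 7\\
\alpha & 6 & 1 & 3 & 5 & 2 & 2 & 7 & +\infty & +\infty & +\infty
\end{array}
\]
\[
\begin{array}{l|ccc|ccccc|cc}
\text{holds }z & x & y & a & z & t & s & p & q & b' & b\\
\hline
\beta & -\infty & -\infty & -\infty & 2 & 5 & 4 & 1 & 3 & 6 & 7\\
\alpha & 6 & 3 & 1 & +\infty & 0 & 7 & 1 & 6 & +\infty & +\infty
\end{array}
\]
\caption{The three schedules of a clause station. The order is from left to right, and the block is the middle part.}
\label{tab:schedules}
\end{table}

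\begin{lemma}\label{lem:complete}
If $\net$ has a tight placement, then $G_\net$ has a threshold layout.
\end{lemma}

\begin{proof}
Take a schedule for each station~$g$, with maps $\alpha_g$ and~$\beta_g$.
Let $\pos(v)=g$ if $v$ is in the block of~$g$, and let $\pos(h_g)=g+\frac12$.
Note that $\pos(v)$ lies in the span of~$v$.
Order the vertices by position, and order each block as in its schedule.
For a link, let $\alpha(v)=r(v)$ and $\beta(v)=\ell(v)$.
For any other vertex, let
\[
\alpha(v)=r(v)+\tfrac{1}{100}\,\alpha_{r(v)}(v)
\qquad\text{and}\qquad
\beta(v)=\ell(v)+\tfrac{1}{100}\,\beta_{\ell(v)}(v).
\]
These values are finite by~(S2), because $v$ is not an out-wire of~$r(v)$ and not an in-wire of~$\ell(v)$.
All endpoints of spans are multiples of~$\frac13$.
So if $r(u)\ne\ell(v)$, then $\alpha(u)-\beta(v)$ has the same sign as $r(u)-\ell(v)$.
We verify~\eqref{eq:threshold} for $u\preceq v$.

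Suppose first that $r(u)<\ell(v)$.
Then $\alpha(u)<\beta(v)$, and $uv$ is not an edge by~(G1).

Suppose next that $r(u)=\ell(v)=g$.
Then $u$ is a local vertex or an in-wire of~$g$, and $v$ is a local vertex or an out-wire of~$g$.
We claim that $u$ does not come after~$v$ in the schedule of~$g$.
This follows from~(S1) if one of them is released by~$g$.
Otherwise both are in the block of~$g$, where the two orders agree.
Hence $uv$ is an edge if and only if $\alpha_g(u)\ge\beta_g(v)$, which is equivalent to $\alpha(u)\ge\beta(v)$.

Finally, suppose that $r(u)>\ell(v)$.
Then $\alpha(u)>\beta(v)$, and we have to show that $uv$ is an edge.
We have $\ell(u)\le\pos(u)\le\pos(v)\le r(v)$.
If $\ell(u)<r(v)$, then (G2) applies.
Otherwise these four numbers are equal to some station~$g$, and both vertices are in its block.
Since $r(u)>\ell(v)$, either $u$ is an out-wire of~$g$ or $v$ is an in-wire of~$g$.
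Thus $\alpha_g(u)=+\infty$ or $\beta_g(v)=-\infty$, and the schedule shows that $uv$ is an edge.
\end{proof}

\subsection{From branch decompositions to placements}

\begin{lemma}\label{lem:sound}
If $\mim(G_\net)\le1$, then $\net$ has a valid placement.
\end{lemma}

\begin{proof}
Let $T$ be a branch decomposition of~$G_\net$ of width at most~$1$.
Call the path of~$T$ from~$h_0$ to~$h_N$ the \emph{spine}, and number its nodes increasingly from~$h_0$.
For a vertex~$v$, let $\pi(v)$ be the number of the spine node closest to the leaf~$v$.
Every switch $(u,u';v,v')$ satisfies the following two rules.
\begin{enumerate}[(R1)]
\item We have $\max\{\pi(u),\pi(u')\}\ge\min\{\pi(v),\pi(v')\}$.
\item If $\pi(u)=\pi(u')$, then this value equals $\pi(v)$ or~$\pi(v')$.
\end{enumerate}
Indeed, if (R1) fails, then an edge of the spine separates $\{u,u'\}$ from $\{v,v'\}$.
If (R2) fails, then the spine node~$\pi(u)$ has a unique incident edge outside the spine, and this edge separates the two pairs.

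For $g\in[N-1]$, define
\[
A_g=\{v: r(v)<g+\tfrac12\},\qquad
B_g=\{v:\ell(v)>g+\tfrac12\},\qquad
\tau_g=\max_{u\in A_g}\pi(u).
\]

\begin{claim}\label{claim:order}
For every $g\in[N-1]$ and $v\in B_g$, we have $\pi(v)>\tau_g$.
\end{claim}

\begin{clproof}
The set~$A_g$ contains the path $h_0,\ldots,h_{g-1}$, and each of its other vertices has a neighbor on this path.
So $A_g$ induces a connected graph.
The same is true for~$B_g$, using the path $h_{g+1},\ldots,h_N$.
By~(G1), there is no edge between $A_g$ and~$B_g$.

Let $T_A$ and~$T_B$ be the minimal subtrees of~$T$ containing $A_g$ and~$B_g$.
Then $T_A$ contains the spine from~$h_0$ to~$\tau_g$, and $T_B$ contains the spine from~$\pi(v)$ to~$h_N$.
If $\pi(v)\le\tau_g$, they share a node.
This node is not a leaf of~$T$, since $A_g\cap B_g=\emptyset$, so it has degree at least~$2$ in both subtrees.
As its degree in~$T$ is at most~$3$, the subtrees share an edge.
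The cut of this edge splits both $A_g$ and~$B_g$.
It is therefore crossed by an edge inside~$A_g$ and by an edge inside~$B_g$.
These form an induced matching across the cut, a contradiction.
\end{clproof}

Let $w$ be a wire from~$g$ to~$g'$.
We let $g$ hold~$w$ if $\pi(w)\le\tau_g$, and we let $g'$ hold it otherwise.
If $g$ releases~$w$, then $\pi(w)>\tau_g\ge\pi(v)$ for every local vertex~$v$ of~$g$.
If $g'$ releases~$w$, then $\pi(w)\le\tau_g<\pi(v)$ for every local vertex~$v$ of~$g'$, by Claim~\ref{claim:order}.
Thus, at every station and for every local vertex~$v$ of it,
\begin{equation}\label{eq:released}
\pi(w)<\pi(v)\ \text{ for released in-wires }w,
\qquad
\pi(w)>\pi(v)\ \text{ for released out-wires }w.
\end{equation}
We show that this placement is valid.

Suppose that a selector releases wires $w_1\in P_1$ and $w_2\in P_2$.
By~\eqref{eq:released}, the switch $(c_1,c_2;w_1,w_2)$ violates~(R1) in the case of a left selector, and $(w_1,w_2;c_1,c_2)$ violates~(R1) in the case of a right selector.

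Now suppose that a clause station releases all six of its wires.
By~\eqref{eq:released}, the values of~$\pi$ on $x,y,a$ are smaller than those on $p,q,s,t$, which are smaller than those on $z,b,b'$.
The six tuples below are switches, as Table~\ref{tab:clause} shows.
\begin{enumerate}[(i)]
\item By (R1) for $(a,q;p,b')$, we have $\pi(p)\le\pi(q)$.
\item By (R2) for $(p,q;a,b')$, we have $\pi(p)\ne\pi(q)$. Hence $\pi(p)<\pi(q)$.
\item By (R1) for $(y,p;q,s)$, we have $\pi(p)\ge\min\{\pi(q),\pi(s)\}$. Hence $\pi(s)\le\pi(p)$.
\item By (R2) for $(p,s;a,b)$, we have $\pi(s)\ne\pi(p)$. Hence $\pi(s)<\pi(p)$.
\item By (R1) for $(a,t;p,z)$, we have $\pi(p)\le\pi(t)$.
\item By (R1) for $(x,s;t,b)$, we have $\pi(t)\le\pi(s)$.
\end{enumerate}
The last three items give $\pi(s)<\pi(p)\le\pi(t)\le\pi(s)$, a contradiction.
\end{proof}

\subsection{The reduction for width~1}

Let $G_\varphi$ be the graph of the network~$\net_\varphi$.
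It has $4n+4m$ local vertices, $2n+6m$ wires, and $2n+m+1$ links, and it can be built in polynomial time.

\begin{lemma}\label{lem:one}
If $\varphi$ is satisfiable, then $\lmim(G_\varphi^{(K)})\le1$ for every~$K\ge1$.
If $\varphi$ is unsatisfiable, then $\mim(G_\varphi)\ge2$.
\end{lemma}

\begin{proof}
The first statement follows from Lemmas~\ref{lem:sat}, \ref{lem:complete}, and~\ref{lem:threshold}.
The second follows from Lemmas~\ref{lem:sound} and~\ref{lem:sat}.
\end{proof}

With $K=1$, this proves Theorem~\ref{thm:main} for~$k=1$.

\section{Graphs of mim-width at most~\texorpdfstring{$k$}{k} are hard to recognize}\label{sec:k}

We raise the width by attaching $k-1$ subdivided stars.
Each star adds one edge to an induced matching, provided that both sides of the cut are large.
The blow-up guarantees that such a cut exists.

Let $G$ be a graph with at least two vertices, and let $U$ be the vertex set of~$G^{(k+1)}$.
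We obtain~$G_k$ from $G^{(k+1)}$ as follows.
For each $j\in[k-1]$, add a vertex~$o_j$, and for each $v\in U$ add a vertex~$v^j$ whose only neighbors are $v$ and~$o_j$.

\begin{lemma}\label{lem:padup}
If $\lmim(G^{(k+1)})\le1$, then $\lmim(G_k)\le k$.
\end{lemma}

\begin{proof}
Take a layout of $G^{(k+1)}$ of width at most~$1$.
Put $o_1,\ldots,o_{k-1}$ at the front, and insert $v^1,\ldots,v^{k-1}$ right after each $v\in U$.
Consider an induced matching across a cut of this layout.
At most one of its edges has both endpoints in~$U$.
Every other edge has some vertex~$v^j$ as its later endpoint.
For fixed~$j$, at most one edge of the form $vv^j$ crosses the cut.
So if the matching had two edges with later endpoints $u^j$ and~$v^j$, one of them would contain~$o_j$.
This is impossible, as $o_j$ is adjacent to both $u^j$ and~$v^j$.
The matching therefore has at most $1+(k-1)$ edges.
\end{proof}

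\begin{lemma}\label{lem:paddown}
If $\mim(G)\ge2$, then $\mim(G_k)\ge k+1$.
\end{lemma}

\begin{proof}
Let $T$ be a branch decomposition of~$G_k$.
Call a side of an edge of~$T$ \emph{small} if it contains at most $k$~vertices of~$U$.
Any two sides are disjoint, are nested, or together cover~$V(G_k)$.
The last case cannot occur for two small sides, because $|U|>2k$.
Hence the maximal small sides are pairwise disjoint.
They cover~$U$, since every single leaf is a small side.

The copies of any $i$~vertices of~$G$ form a set of size $i(k+1)$, which meets at least~$i$ maximal small sides.
By Hall's theorem, we can choose one copy of each vertex of~$G$ so that no small side contains two chosen copies.
The chosen copies induce~$G$ up to loops, and the minimal subtree of~$T$ containing them is a branch decomposition of~$G$.
So some edge of~$T$ has an induced matching~$M$ of size~$2$ across its cut, consisting of chosen copies.
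Each side of this edge contains two chosen copies, and hence at least $k+1$ vertices of~$U$.

For $j\in[k-1]$, let $S_j$ be the side of this edge that avoids~$o_j$.
Suppose that for some~$j$ we have $v^j\notin S_j$ for all $v\in S_j\cap U$.
Then the edges $vv^j$ with $v\in S_j\cap U$ form an induced matching of size at least $k+1$ across the cut, and we are done.
Otherwise, for each~$j$ there is a vertex $v\in U$ with $v,v^j\in S_j$.
Add the crossing edge $o_jv^j$ to~$M$.
The only neighbor of~$v^j$ across the cut is~$o_j$, and $o_j$ has no other neighbor in the enlarged matching.
We obtain an induced matching of size $2+(k-1)$ across the cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Output the graph~$G_k$ for $G=G_\varphi$.
It has $k(k+1)(8n+11m+1)+k-1$ vertices.
Both required properties follow from Lemmas~\ref{lem:one}, \ref{lem:padup}, and~\ref{lem:paddown}.
\end{proof}

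\begin{proof}[Proof of Corollary~\ref{cor:np}]
For fixed~$k$, one can test in polynomial time whether a cut has width at most~$k$.
So both problems are in NP, and dynamic programming over vertex subsets solves them in time~$2^{O(n)}$.
Since $\mim(G)\le\lmim(G)$, Theorem~\ref{thm:main} is a reduction from \textsc{$3$-SAT} to each of them.
The number of vertices is linear in the number of variables and clauses.
By the sparsification lemma~\cite{IPZ01}, an algorithm running in time~$2^{o(n)}$ would refute the ETH.
\end{proof}

\section{Bounded twin-width}\label{sec:tww}

The twin-width of~$G_\varphi$ can be large, because its wires may realize an arbitrary permutation.
We remove this obstacle by cutting the wires into pieces that form a few monotone families.
This is analogous to the queue layouts of subdivisions studied by Dujmovi\'c and Wood~\cite{DW05}.

\subsection{Relays}

Let $w$ be a wire from~$g$ to~$g'$.
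To insert a \emph{relay} on~$w$, add two consecutive stations somewhere between $g$ and~$g'$: a left selector~$L$, followed by a right selector~$R$.
Replace $w$ by a wire~$w_1$ from~$g$ to~$R$, a \emph{short wire}~$w_2$ from~$L$ to~$R$, and a wire~$w_3$ from~$L$ to~$g'$.
The wires $w_1$ and~$w_3$ take over the roles of~$w$ at $g$ and~$g'$, respectively.
Each group of~$L$ and of~$R$ consists of a single wire.

\begin{lemma}\label{lem:relay}
Let $\net'$ be obtained from~$\net$ by inserting a relay.
If $\net$ has a tight placement, then so does~$\net'$.
If $\net'$ has a valid placement, then so does~$\net$.
\end{lemma}

\begin{proof}
If $g$ holds~$w$, let $g$, $R$, and~$L$ hold $w_1$, $w_2$, and~$w_3$, respectively.
If $g'$ holds~$w$, let $R$, $L$, and~$g'$ hold $w_1$, $w_2$, and~$w_3$, respectively.
This preserves tightness.

Now take a valid placement of~$\net'$.
If $g$ holds~$w_1$, then $R$ holds~$w_2$, and hence $L$ holds~$w_3$.
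So we can give~$w$ to~$g$ when $g$ holds~$w_1$, and to~$g'$ otherwise, without either station losing a wire.
Holding an additional wire never violates validity.
\end{proof}

A \emph{queue} is a set of wires containing no pair $w,w'$ with $\ell(w)<\ell(w')$ and $r(w')<r(w)$.

\begin{lemma}\label{lem:queues}
In polynomial time, one can insert relays in~$\net_\varphi$ and partition the wires of the resulting network into four queues.
\end{lemma}

\begin{proof}
Let $W$ be the set of wires from left selectors to clause stations.
Number them $0,\ldots,|W|-1$ by nondecreasing right end, and let $D=\lceil\log_2|W|\rceil$.
Between the left selectors and the clause stations, create consecutive \emph{layers} $0,\ldots,D$ of $|W|$ relays each.
Every wire of~$W$ passes through one relay of each layer.

The order of the relays follows radix sort.
Layer~$0$ lists the wires by nondecreasing left end.
For $i\in[D]$, layer~$i$ lists first the wires whose $i$th least significant bit is~$0$, and then those for which it is~$1$, each in the order of layer~$i-1$.
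Thus layer~$D$ lists the wires by their numbers.
Put each piece from layer~$i-1$ to layer~$i$ in $Q_0$ or~$Q_1$ according to this bit.
Put the pieces entering layer~$0$ or leaving layer~$D$ in~$Q_0$.
Treat the wires from clause stations to right selectors in the same way.

The stations now form consecutive intervals: the left selectors $L_1,\ldots,L_n$, the first layers, the clause stations, the remaining layers, and $R_1,\ldots,R_n$.
Each wire in $Q_0\cup Q_1$ goes from one interval to the next.
Two such wires starting in different intervals have their left ends and their right ends in the same order.
Two wires of the same set~$Q_j$ starting in the same interval are not nested, by construction.
Hence $Q_0$ and~$Q_1$ are queues.
The short wires form a third queue, and the variable wires a fourth.
\end{proof}

\subsection{Constructing the contraction sequence}

\begin{proof}[Proof of Theorem~\ref{thm:tww}]
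By a theorem of Tovey~\cite{Tovey84}, \textsc{$3$-SAT} remains NP-complete when each clause has three distinct variables and each variable occurs in at most four clauses.
Given such a formula~$\varphi$, let $\net$ be the network from Lemma~\ref{lem:queues}, and let $G$ be $G_\net$ without its loops.
If $\varphi$ is satisfiable, then $\lmim(G)\le1$ by Lemmas~\ref{lem:sat}, \ref{lem:relay}, \ref{lem:complete}, and~\ref{lem:threshold}.
If $\mim(G)\le1$, then $\varphi$ is satisfiable by Lemmas~\ref{lem:sound}, \ref{lem:relay}, and~\ref{lem:sat}.
It remains to find a vertex order to which Theorem~\ref{thm:mixed} applies.

Every station has at most $14$~wires.
By greedy coloring, each queue splits into at most $27$~classes in which no two wires share a station.
Split the local vertices into four classes with at most one vertex per station, and let the links form one more class.
We get $\gamma\le113$ classes, each of which can be ordered so that both $\ell$ and~$r$ strictly increase.
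Order $V(G)$ by listing these classes one after another.

For two classes $X$ and~$Y$, possibly equal, define two $0/1$ matrices on $X\times Y$ by
\begin{align*}
M(u,v)=1 &\iff r(u)>\ell(v),\ \text{ or }\ r(u)=\ell(v)\text{ and }uv\in E(G),\\
M'(u,v)=1 &\iff r(v)>\ell(u),\ \text{ or }\ r(v)=\ell(u)\text{ and }uv\in E(G).
\end{align*}
By (G1)--(G3), distinct vertices $u,v$ are adjacent if and only if $M(u,v)=M'(u,v)=1$.
Since $\ell$ and~$r$ strictly increase in each class, all entries below and to the left of a~$1$ in~$M$ are equal to~$1$.
Likewise, all entries above and to the right of a~$1$ in~$M'$ are equal to~$1$.

Let $\theta=2\gamma^2+2\gamma$, and take any $\theta$-division of the adjacency matrix of~$G$.
Consider the $\theta$ zones on its antidiagonal.
Of any two of them, one lies entirely below and to the left of the other.
Hence at most one of them meets the main diagonal, and at most $2(\gamma-1)$ of them are not contained in a submatrix of the form $X\times Y$.
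Within each of these $\gamma^2$ submatrices, $M$ is nonconstant on at most one of the zones, and so is~$M'$.
This excludes at most $1+2(\gamma-1)+2\gamma^2<\theta$ zones, and any remaining zone is constant.
Theorem~\ref{thm:mixed} thus gives a $d$-sequence of~$G$ in polynomial time, for an absolute constant~$d$.
\end{proof}

\paragraph*{AI disclosure.}
The results and the text of this paper were produced by an AI model.
No proof depends on a computer search.

\begin{thebibliography}{99}

\bibitem{BV13}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
\emph{Theoretical Computer Science}, 511:54--65, 2013.

\bibitem{BBD25}
B.~Bergougnoux, \'E.~Bonnet, and J.~Duron.
Mim-width is paraNP-complete.
In \emph{ICALP}, 2025.

\bibitem{BDJ23}
B.~Bergougnoux, J.~Dreier, and L.~Jaffke.
A logic-based algorithmic meta-theorem for mim-width.
In \emph{SODA}, 2023.

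\bibitem{B26}
\'E.~Bonnet.
Constant-factor hardness of treewidth and related parameters.
arXiv:2612.04558, 2026.

\bibitem{BC26}
\'E.~Bonnet and Y.~Chang.
Graphs of twin-width at most 2 have bounded mim-width.
arXiv:2611.39623, 2026.

\bibitem{BKTW22}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking.
\emph{Journal of the ACM}, 69(1), 2022.

\bibitem{BTV13}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems.
\emph{Theoretical Computer Science}, 511:66--76, 2013.

\bibitem{DW05}
V.~Dujmovi\'c and D.~R. Wood.
Stacks, queues and tracks: layouts of graph subdivisions.
\emph{Discrete Mathematics and Theoretical Computer Science}, 7:155--202, 2005.

\bibitem{DLN25}
M.~Dupr\'e la Tour, M.~Lafond, and N.~Ndiaye.
On the hardness of recognizing graphs of small mim-width and its variants.
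arXiv preprint, 2025.

\bibitem{HD05}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
\emph{Theoretical Computer Science}, 343:72--96, 2005.

\bibitem{HTV19}
S.~H{\o}gemo, J.~A. Telle, and E.~R. V{\aa}gset.
Linear MIM-width of trees.
In \emph{WG}, 2019.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{JKST19}
L.~Jaffke, O.~Kwon, T.~J.~F. Str{\o}mme, and J.~A. Telle.
Mim-width III. Graph powers and generalized distance domination problems.
\emph{Theoretical Computer Science}, 796:216--236, 2019.

\bibitem{SV16}
S.~H. S{\ae}ther and M.~Vatshelle.
Hardness of computing width parameters based on branch decompositions over the vertex set.
\emph{Theoretical Computer Science}, 615:120--125, 2016.

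\bibitem{Tovey84}
C.~A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Applied Mathematics}, 8(1):85--89, 1984.

\bibitem{Vatshelle12}
M.~Vatshelle.
\emph{New Width Parameters of Graphs}.
PhD thesis, University of Bergen, 2012.

\end{thebibliography}

\end{document}
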